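# The discrete series of SU(2,1) restricted to a Borel subgroup: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gang Liu determined the restriction of every discrete series of $SU(2,1)$ to a Borel subgroup $MAN$ and to $AN$, and verified Duflo's conjecture for both subgroups. We give a short proof of these results. The main case, that of the large discrete series, follows from one differential operator, $X^qY^{p+q}X^p$. It is a product of ladder operators both on $SU(2)$ and on the Heisenberg group. On $SU(2)$ it constructs the representation, and on the Heisenberg group it decomposes it. The geometric statements follow from one $3\times3$ determinant.

## 1. Statement

Let $G=SU(2,1)$ preserve the form $\langle x,y\rangle=x_1\bar y_1+x_2\bar y_2-x_3\bar y_3$, and let $K=S(U(2)\times U(1))$. Coordinates $x_i$, weights and roots $\alpha_{ij}$ refer to the standard basis $(e_i)$. Matrices and matrix units $E_{ij}$ refer, unless stated otherwise, to the basis
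$$u_1=(e_1+e_3)/\sqrt2,\qquad u_2=e_2,\qquad u_3=(e_1-e_3)/\sqrt2 .$$
The upper triangular subgroup is $B=MAN$, where $M,A,N$ consist of the matrices
$$m_\zeta=\operatorname{diag}(\zeta,\zeta^{-2},\zeta),\qquad a=\operatorname{diag}(a,1,a^{-1}),\qquad 
n(z,t)=\begin{pmatrix}1&z&it-|z|^2/2\\0&1&-\bar z\\0&0&1\end{pmatrix}$$
with $|\zeta|=1$, $a>0$, $z\in\mathbb C$ and $t\in\mathbb R$. Put $B_1=AN$, $Z=\{n(0,t)\}$ and $\sigma_m(m_\zeta)=\zeta^m$. In $\mathfrak n_{\mathbb C}$ put
$$X=E_{23},\qquad Y=E_{12},\qquad\text{so that } [Y,X]=E_{13}.$$

**Representations of $B$.** For $\epsilon=\pm1$, let $\omega_\epsilon$ be the Fock representation of $N$ in which $n(0,t)$ acts by $e^{i\epsilon t}$. Let $h_0,h_1,\dots$ be its usual orthonormal basis. The operators $X$ and $Y$ are mutually adjoint, and the annihilation operator is $Y$ for $\epsilon=+$ and $X$ for $\epsilon=-$. Extend $\omega_\epsilon$ to $MN$ by $\omega_\epsilon(m_\zeta)h_k=\zeta^{-3\epsilon k}h_k$, and set
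$$T_{m,\epsilon}=\operatorname{Ind}_{MN}^B(\sigma_m\otimes\omega_\epsilon),\qquad T_\epsilon=\operatorname{Ind}_N^{B_1}\omega_\epsilon=T_{m,\epsilon}|_{B_1}.$$

Let $W=\frac i3\operatorname{diag}(1,-2,1)$. Consider the functional on $\mathfrak b$ that equals $r$ on $W$, equals $\epsilon$ on $iE_{13}$, and vanishes on $\mathfrak a$ and on all $zY-\bar zX$. Let $\Omega_{r,\epsilon}$ be its $B$-orbit, and let $\Omega_\epsilon$ be the image of this orbit in $\mathfrak b_1^*$.

In Duflo's construction for $\Omega_{r,\epsilon}$, the element $W$ acts on $h_k$ by $ir$ plus the metaplectic term $-i\epsilon(k+\frac12)$. Thus $T_{m,\epsilon}$ is attached to $\Omega_{m/3+\epsilon/2,\,\epsilon}$, and $T_\epsilon$ is attached to $\Omega_\epsilon$.

**Discrete series of $G$.** These are the representations $\pi_\lambda$ with Harish-Chandra parameter $\lambda=(\lambda_1,\lambda_2,\lambda_3)$. The $\lambda_i$ are distinct, have sum zero and integer differences, and $d=\lambda_1-\lambda_2>0$. Define intervals $I_\pm$ as follows.

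| type | condition | $I_-$ | $I_+$ |
|---|---|---|---|
| holomorphic | $\lambda_3>\lambda_1>\lambda_2$ | $[-\lambda_1,-\lambda_2]$ | $\emptyset$ |
| antiholomorphic | $\lambda_1>\lambda_2>\lambda_3$ | $\emptyset$ | $[-\lambda_1,-\lambda_2]$ |
| large | $\lambda_1>\lambda_3>\lambda_2$ | $(-\infty,-\lambda_1]$ | $[-\lambda_2,\infty)$ |

**Theorem A.** *The restriction $\pi_\lambda|_B$ is the multiplicity-free direct sum of the $T_{m,\epsilon}$ with $m/3+\epsilon/2\in I_\epsilon$ and $m\equiv-3\lambda_2 \pmod 3$. Explicitly,*
$$\pi_\lambda|_B\cong\begin{cases}
\bigoplus_{j=0}^{d-1}T_{-3\lambda_2-3j,\,-}&\text{(holomorphic)},\\[2pt]
\bigoplus_{j=0}^{d-1}T_{-3\lambda_1+3j,\,+}&\text{(antiholomorphic)},\\[2pt]
\bigoplus_{j\ge0}\bigl(T_{-3\lambda_2+3j,\,+}\oplus T_{-3\lambda_1-3j,\,-}\bigr)&\text{(large)}.
\end{cases}$$
*Hence $\pi_\lambda|_{B_1}$ is $d\,T_-$, $d\,T_+$ or $\infty\,T_+\oplus\infty\,T_-$, respectively.*

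Let $\mathcal O=G\cdot(-i\lambda)\subset\mathfrak g^*$, with moment maps $\mu:\mathcal O\to\mathfrak b^*$ and $\mu_1:\mathcal O\to\mathfrak b_1^*$. As in [L1], a moment map is called *proper* if it is proper onto its image. It is *weakly proper* if this holds over the strongly regular part of its image. A functional is *strongly regular* if its stabilizer has minimal dimension and, subject to that, a reductive part of maximal dimension.

**Theorem B.** *The following statements hold, even without the integrality condition on $\lambda$.*

1. *The strongly regular orbits in $\mu(\mathcal O)$ are the $\Omega_{r,\epsilon}$ with $r\in I_\epsilon$. Their reduced spaces $\mu^{-1}(\Omega_{r,\epsilon})/B$ are points.*
2. *The reduced space $\mu_1^{-1}(\Omega_\epsilon)/B_1$ is empty, a 2-sphere or a plane, according as $I_\epsilon$ is empty, a segment or a half-line. Its symplectic area is $2\pi$ times the length of $I_\epsilon$.*
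3. *The map $\mu$ is always weakly proper. If $\lambda$ is not large, then $\mu$ and $\mu_1$ are proper. If $\lambda$ is large, then $\mu$ is not proper and $\mu_1$ is not weakly proper.*

**Corollary (Duflo's conjecture).** *Let $H=B$ or $B_1$.*

- *(i) $\pi_\lambda|_H$ is a direct sum of irreducibles with finite multiplicities if and only if the moment map is weakly proper.*
- *(ii) In that case each constituent is attached to a strongly regular orbit in the image of the moment map.*
- *(iii) In that case the multiplicities are the quantizations of the reduced spaces, in the sense recalled in §6.*

## 2. Previous work, and what is new

These statements are Liu's [L1], and the branching laws were published in [L2]. In his notation $f_0(H)=d$ and $f_0(Z)=-3\lambda_3$. The holomorphic case of Theorem A is due to Rossi and Vergne [RV], and non-admissibility on $B_1$ in the large case is due to Rosenberg and Vergne [RoV]. Using these two results, Liu [L3] proved the conjecture for $AN$ in every simple Hermitian group. That paper does not treat $B$.

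The only complete proof for $B$ that I know is Liu's. It realizes $\pi_\lambda$ in $L^2$-cohomology and bounds the multiplicities by the asymptotics of differential systems with irregular singularities. It then combines these bounds with Fabec's decompositions [Fa], Kraljević's classification of subquotients and the Rossi–Vergne theorem. Parameters next to a wall need a separate argument.

**What is new here is the proof.** It uses none of those ingredients and no result of [L1–L3], and it treats all large parameters at once.

Several of its ideas have precedents. The operator of §3 is a composite of Verma's homomorphisms [V], and is a CR-invariant power of the sub-Laplacian [G, GG]. Čap, Harrach and Julg [CHJ] realize the discrete series with trivial infinitesimal character through invariant operators on the sphere. Fourier transforms of intertwining operators are used in [Fa], in [FWZ] following Cowling, and in [LOY] for the branching problem of $\mathrm{Spin}(N,1)$. In our setting the operator is a monomial in $X$ and $Y$, so there is no integral kernel to transform. The slice in §5 is a real Slodowy slice, and characteristic polynomials are also used to study moment maps in [LOY].

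We use the following textbook facts, together with the decomposition of $L^2(S^3)$ into spherical harmonics.

**(F1) Discrete series** [K, Ch. VI and Theorems 9.20, 12.21]. The $\pi_\lambda$ are exactly the irreducible unitary representations having a nonzero $L^2$ matrix coefficient. Their matrix coefficients vanish at infinity. The representation $\pi_\lambda$ contains the $K$-type $V_\Lambda$ of highest weight
$$\Lambda=\lambda+\alpha_{31},\qquad \lambda+\alpha_{23},\qquad \lambda$$
in the three cases of the table. The highest weight of any other $K$-type is $\Lambda$ plus a nonempty sum of roots that are positive on $\lambda$. In the holomorphic case the $K$-finite vectors form the $K$-module $V_\Lambda\otimes S(\mathfrak g_{\alpha_{31}}\oplus\mathfrak g_{\alpha_{32}})$.

**(F2) Stone–von Neumann, Mackey and Plancherel** [Fo, Chs. 6–7]. The $T_{m,\epsilon}$ are irreducible and pairwise inequivalent, and so are the $T_\epsilon$. A unitary representation of $B$ with no nonzero $Z$-fixed vector is a direct sum of $T_{m,\epsilon}$'s. Put $\omega_\epsilon^a(n)=\omega_\epsilon(a^{-1}na)$ and $\omega^a_\epsilon(f)=\int_Nf(n)\omega^a_\epsilon(n)\,dn$. For $f,g\in C_c^\infty(N)$,
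$$\int_Nf\bar g=C\sum_\epsilon\int_0^\infty\sum_k\bigl\langle\omega^a_\epsilon(f)h_k,\omega^a_\epsilon(g)h_k\bigr\rangle\,a^{-4}\,\frac{da}a .$$
Throughout, $C$ denotes a positive constant that may change from line to line.

**(F3) The group $SU(1,1)$** [K, Ch. II and §XVI.1]. The irreducible unitary representations all of whose weights are at least $2$ are the discrete series $\mathcal D_n$, $n\ge2$, with weights $n,n+2,\dots$. By the Paley–Wiener theorem, $\mathcal D_n$ restricts to one of the two infinite-dimensional irreducible representations of the $ax+b$ group.

## 3. The large discrete series

Let $\lambda$ be large, and put
$$p=\lambda_3-\lambda_2\ge1,\qquad q=\lambda_1-\lambda_3\ge1 .$$
Then $-3\lambda_2=2p+q$ and $3\lambda_1=p+2q$.

We use the following observation twice.

**Ladder lemma.** *Let $v_k$, $0\le k\le n\le\infty$, be orthonormal vectors. Suppose that $Dv_k=c_kv_{k-1}$ and $D^*v_{k-1}=c_kv_k$ with $c_k>0$, that $Dv_0=0$, and that $D^*v_n=0$ if $n<\infty$. Then each of*
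$$D^q(D^*)^{p+q}D^p\qquad\text{and}\qquad (D^*)^pD^{p+q}(D^*)^q$$
*multiplies $v_k$ by a scalar. This scalar is positive if $p\le k\le n-q$, and zero otherwise.*

*Proof.* Each word starts and ends at $k$, and crosses every step between $k-p$ and $k+q$ once in each direction. It gives $0$ if it leaves the ladder, and $c_{k-p+1}^2\cdots c_{k+q}^2$ otherwise. ∎

### Step 1. An invariant form

For integers $w,w'$, let $\mathcal E(w,w')$ be the space of smooth functions on the cone $\{x\ne0:\langle x,x\rangle=0\}$ that satisfy $f(cx)=c^w\bar c^{\,w'}f(x)$ for $c\in\mathbb C^\times$. The group acts by $\pi(g)f(x)=f(g^{-1}x)$.

Regard $f$ as the function $g\mapsto f(g(e_1-e_3))$ on $G$, and let $\mathfrak g_{\mathbb C}=\mathfrak{sl}_3(\mathbb C)$ act on $C^\infty(G)$ by right differentiation. The lower triangular subgroup of $G$ is connected. So $\mathcal E(w,w')$ is the solution space of
$$E_{21}f=E_{32}f=0,\qquad (E_{22}-E_{33})f=-wf,\qquad (E_{11}-E_{22})f=-w'f .$$

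For $w\ge0$ we have $[E_{21},X]=0$ and
$$[E_{32},X^{w+1}]=-(w+1)X^w(E_{22}-E_{33}+w).$$
Hence $X^{w+1}$ maps $\mathcal E(w,w')$ to $\mathcal E(-w-2,w+w'+1)$. Symmetrically, for $w'\ge0$, the operator $Y^{w'+1}$ maps it to $\mathcal E(w+w'+1,-w'-2)$. We obtain $G$-maps
$$\mathcal E:=\mathcal E(p-1,q-1)\xrightarrow{X^p}\mathcal E(-p-1,p+q-1)\xrightarrow{Y^{p+q}}\mathcal E(q-1,-p-q-1)\xrightarrow{X^q}\mathcal E(-q-1,-p-1).$$
Let $P=X^qY^{p+q}X^p$ be their composite.

For $f,f'\in\mathcal E$, the product $Pf\cdot\overline{f'}$ lies in $\mathcal E(-2,-2)$. This is the space of densities on the sphere of null lines. Its $G$-invariant integral can be computed over $SU(2)\subset K$ or over $N$ [K, §V.6]. Thus
$$(f,f')=\int_{SU(2)}Pf\cdot\overline{f'}=C\int_NPf\cdot\overline{f'}\tag{1}$$
is a $G$-invariant sesquilinear form on $\mathcal E$.

### Step 2. The form on $SU(2)$

The elements $X'=X+E_{21}$ and $Y'=Y+E_{32}$ are mutually adjoint root vectors of $\mathfrak{su}(2)_{\mathbb C}$, with $X'e_1=\sqrt2\,e_2$ and $Y'e_2=\sqrt2\,e_1$. Now $E_{21}$ commutes with $X$, $E_{32}$ commutes with $Y$, and both kill every $\mathcal E(w,w')$. Applying this to each of the three arrows gives
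$$P=X'^{\,q}\,Y'^{\,p+q}\,X'^{\,p}\quad\text{on }\mathcal E .$$

Restriction to $SU(2)$, that is, to the points $(z_1,z_2,-1)$ with $z\in S^3$, identifies $\mathcal E$ with $C^\infty(S^3)$. Let $H^{ij}$ be the space of harmonic polynomials of bidegree $(i,j)$ in $(z,\bar z)$. It corresponds to
$$\mathcal E_{ij}=\{h(x_1,x_2)\,x_3^{p-1-i}\,\bar x_3^{\,q-1-j}:h\in H^{ij}\}.$$

Under right translation, $\bigoplus_{i+j=n}H^{ij}$ is a multiple of the $(n+1)$-dimensional irreducible representation of $SU(2)$, with weight spaces $H^{ij}$. The operator $X'=\sqrt2(\bar z_1\partial_{z_2}-\bar z_2\partial_{z_1})$ lowers $i$. By the ladder lemma, $P$ acts on $H^{ij}$ by a scalar that is positive if $i\ge p$ and $j\ge q$, and zero otherwise.

So (1) is Hermitian and positive semidefinite. Dividing by the null vectors and completing, we get a unitary representation
$$(\pi,\mathcal H),\qquad \mathcal H=\widehat{\bigoplus}_{i\ge p,\ j\ge q}\ \mathcal E_{ij}.$$

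### Step 3. The representation $\pi$ is $\pi_\lambda$

*Irreducibility.* The $K$-type $\mathcal E_{ij}$ has highest weight vector $f_{ij}=x_2^i\,\bar x_1^{\,j}\,x_3^{p-1-i}\,\bar x_3^{\,q-1-j}$, of weight
$$\lambda+(i-p)\alpha_{32}+(j-q)\alpha_{13}.\tag{2}$$
These weights are distinct. Hence a closed invariant subspace, or else its orthogonal complement, contains $\mathcal E_{pq}$.

Under $\pi$, root vectors for $\alpha_{32}$ and $\alpha_{13}$ act by $x_2\partial_{x_3}+\bar x_3\partial_{\bar x_2}$ and $x_3\partial_{x_1}+\bar x_1\partial_{\bar x_3}$. They send $f_{ij}$ to $(p-1-i)f_{i+1,j}$ and $(q-1-j)f_{i,j+1}$. So $\mathcal E_{pq}$ generates $\mathcal H$, and $\pi$ is irreducible.

*Square integrability.* Let $f,f'\in\mathcal E_{pq}$, and write $f=h(x_1,x_2)/|x_3|^2$. Subtract from $h$ a multiple of $x_2^{p-1}\bar x_2^{\,q-1}(|x_1|^2+|x_2|^2)$ so that $h(0,x_2)=0$. This changes $f$ by a multiple of $x_2^{p-1}\bar x_2^{\,q-1}$, which is a null vector by Step 2.

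Let $a=e^t\in A$ with $t\geq1$, and put $c=\cosh t$ and $s=\sinh t$. The third coordinate of $ax$ is $y=sx_1+cx_3$, and the first is $(x_1+sy)/c$. Thus
$$f(ax)=\frac{h\bigl((x_1+sy)/c,\ x_2\bigr)}{y\bar y}.$$

Expand the numerator in $y$ and $\bar y$. In a term divisible by $y$, the factor $y$ cancels from the denominator. On $S^3$ that term becomes a polynomial of degree less than $p$ in $z$, times a uniformly convergent power series in $\bar z$. It is therefore orthogonal to $H^{pq}$. The same holds, symmetrically, for terms divisible by $\bar y$.

The remaining term is $h(x_1/c,x_2)/|y|^2$, and its numerator is $O(1/c)$ on $S^3$. By Step 2, $(\,\cdot\,,f')$ is a constant multiple of the $L^2(S^3)$ pairing with $f'$. For normalized measure $\int_{S^3}|z_1|^{2n}=1/(n+1)$, so
$$|(\pi(a)^{-1}f,f')|\le\frac Cc\int_{S^3}\frac1{|c-sz_1|^2}=\frac Cc\cdot\frac{2\log c}{s^2}=O(te^{-3t}).$$
Haar measure on $G=K\overline{A^+}K$ has density $O(e^{4t})$. Hence these matrix coefficients lie in $L^2(G)$.

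*The parameter.* By (F1), $\pi\cong\pi_{\lambda'}$ for some $\lambda'$. Moreover, on the set of weights (2) with $i\ge p$ and $j\ge q$, the pairing with $\lambda'$ has a unique minimum, attained at $\Lambda'$. This forces $\lambda'$ to be positive on $\alpha_{32}$ and $\alpha_{13}$. So $\lambda'$ is large, and $\lambda'=\Lambda'=\lambda$.

### Step 4. The form on $N$

The $N$-orbit of $\mathbb Cu_3$ is the sphere of null lines with the point $\infty=\mathbb Cu_1$ removed. So $C_c^\infty(N)$ is the $B$-invariant subspace of those $f\in\mathcal E$ that vanish near $\infty$.

This subspace is dense in $\mathcal H$. Indeed, let $v\in\mathcal H$ be orthogonal to it. By (1), $f\mapsto(f,v)$ is a distribution on $S^3$ of order at most $2(p+q)$. It is supported at $\infty$, and it determines $v$. The orthogonal complement is therefore finite-dimensional. If it were nonzero, it would contain an eigenvector of $A$. This is impossible because matrix coefficients vanish at infinity.

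For $f\in C_c^\infty(N)$, homogeneity gives
$$\pi(m_\zeta)f(n)=\zeta^{q-p}f(m_\zeta^{-1}nm_\zeta),\qquad \pi(a)f(n)=a^{p+q-2}f(a^{-1}na).$$
By the first formula, $f\mapsto\omega_\epsilon(f)h_k$ is an $MN$-map into $\sigma_{q-p+3\epsilon k}\otimes\omega_\epsilon$. It is nonzero, as an approximate identity shows. Hence
$$U_{\epsilon,k}f(b)=\omega_\epsilon\bigl(\pi(b)^{-1}f\bigr)h_k\qquad(b\in B)$$
defines a nonzero $B$-map into the continuous functions on $B$ with the transformation law of $T_{q-p+3\epsilon k,\,\epsilon}$. By the second formula,
$$U_{\epsilon,k}f(a)=a^{-(p+q+2)}\,\omega_\epsilon^a(f)h_k .$$

Since $X,Y\in\mathfrak n_{\mathbb C}$, integration by parts on $N$ gives
$$\omega^a_\epsilon(Pf)h_k=a^{-2(p+q)}\,\omega^a_\epsilon(f)\,\omega_\epsilon(X^pY^{p+q}X^q)h_k=a^{-2(p+q)}\,\gamma_{\epsilon,k}\,\omega^a_\epsilon(f)h_k .$$
By the ladder lemma the scalars $\gamma_{\epsilon,k}$ are nonnegative, and
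$$\gamma_{+,k}>0\iff k\ge p,\qquad\qquad \gamma_{-,k}>0\iff k\ge q .$$
Now (1) and the Plancherel formula give
$$(f,f)=C\sum_{\epsilon,k}\gamma_{\epsilon,k}\int_0^\infty\|U_{\epsilon,k}f(a)\|^2\,\frac{da}a .$$

By density, we obtain an isometric $B$-embedding
$$\mathcal H\hookrightarrow\bigoplus_{k\ge p}T_{q-p+3k,\,+}\ \oplus\ \bigoplus_{k\ge q}T_{q-p-3k,\,-}$$
with a nonzero component in every summand. The summands are irreducible and pairwise inequivalent, so the embedding is onto. The two series start at $2p+q=-3\lambda_2$ and at $-p-2q=-3\lambda_1$. This proves Theorem A in the large case. ∎

## 4. The holomorphic and antiholomorphic series

Here it suffices to count weights. Let $L\cong SU(1,1)$ be the stabilizer of $e_2$. It commutes with $M$ and contains the $ax+b$ group $AZ$. Put $\kappa_\epsilon=\operatorname{Ind}_Z^{AZ}e^{i\epsilon t}$. Directly from the definition,
$$T_{m,\epsilon}|_{M\times AZ}=\bigoplus_{k\ge0}\sigma_{m-3\epsilon k}\boxtimes\kappa_\epsilon .\tag{3}$$

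Let $\lambda$ be holomorphic. By (F1), the weights of $\pi_\lambda$, with multiplicity, are
$$\Lambda-j\alpha_{12}+k\alpha_{32}+l\alpha_{31},\qquad 0\le j<d,\quad k,l\ge0 .$$
A weight $\nu$ restricts to $\sigma_{-3\nu_2}$ on $M$ and to the weight $\nu_3-\nu_1$ of $L$. For the weights above these are $\sigma_{-3\lambda_2-3j+3k}$ and $n_0+j+k+2l$, where $n_0=\lambda_3-\lambda_1+2$.

Each $L$-weight has finite multiplicity, so $\pi_\lambda|_{M\times L}$ is a direct sum of irreducibles. By (F3),
$$\pi_\lambda|_{M\times L}=\bigoplus_{j=0}^{d-1}\bigoplus_{k\ge0}\sigma_{-3\lambda_2-3j+3k}\boxtimes\mathcal D_{n_0+j+k}.$$

In the basis $(e_i)$, the element $E_{13}$ is $\frac12\operatorname{diag}(1,0,-1)$ plus root vectors. Its expectation in a unit vector of $L$-weight $n$ is therefore $-n/2<0$. So $\mathcal D_n|_{AZ}=\kappa_-$. Comparing with (3), we see that $\pi_\lambda$ and $\bigoplus_{j=0}^{d-1}T_{-3\lambda_2-3j,-}$ have the same restriction to $M\times AZ$. This restriction has finite multiplicities and no $Z$-fixed vector.

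Such a restriction determines the representation of $B$. Indeed, by (F2) and (3), the multiplicity of $T_{m,\epsilon}$ is that of $\sigma_m\boxtimes\kappa_\epsilon$ minus that of $\sigma_{m+3\epsilon}\boxtimes\kappa_\epsilon$. This proves the holomorphic case.

The antiholomorphic case follows by taking contragredients, since $\pi_\lambda^*=\pi_{(-\lambda_2,-\lambda_1,-\lambda_3)}$ and $T_{m,\epsilon}^*=T_{-m,-\epsilon}$. Theorem A is proved. ∎

## 5. Proof of Theorem B

Identify $\mathfrak g^*$ with the traceless operators $\xi$ that are self-adjoint for $\langle\,,\rangle$, through the functional $\eta\mapsto-i\operatorname{tr}(\xi\eta)$. In the basis $(u_i)$, self-adjointness reads $\xi_{ij}=\overline{\xi_{4-j,\,4-i}}$. The orbit $\mathcal O$ consists of the $\xi$ with eigenvalues $\lambda_1,\lambda_2,\lambda_3$ whose $\lambda_3$-eigenline is negative.

**Normal form.** We have $\xi|_{\mathfrak b}=0$ exactly when the first column of $\xi$ vanishes. So $\mathfrak b^*$ is the space of first columns $(\alpha,\beta,\tau)\in\mathbb C^2\times\mathbb R$. Restriction to $\mathfrak b_1$ forgets $\operatorname{Re}\alpha$. The actions of $a$ and $n(z,t)$ send this column to
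$$(\alpha,\ \beta/a,\ \tau/a^2)\qquad\text{and}\qquad\bigl(\alpha+z\beta+(it-|z|^2/2)\tau,\ \ \beta-\bar z\tau,\ \ \tau\bigr).$$

Suppose $\tau\ne0$, and let $\epsilon$ be its sign. A unique element of $B_1$ makes $\tau=\epsilon$, $\beta=0$ and $\alpha$ real, and it depends smoothly on $\xi|_{\mathfrak b_1}$. It conjugates $\xi$ to
$$\begin{pmatrix}r/2&v&y\\0&-r&\bar v\\ \epsilon&0&r/2\end{pmatrix},\qquad r,y\in\mathbb R,\quad v\in\mathbb C.\tag{4}$$

The matrix (4) takes the value $r$ on $W$. It restricts to the base point of $\Omega_{r,\epsilon}$, whose stabilizer in $B$ is $M$. The element $m_\zeta$ acts on (4) by $v\mapsto\zeta^3v$.

Functionals with $\tau=0$ are fixed by the unipotent group $Z$. Hence the strongly regular set is $\{\tau\ne0\}$, in both $\mathfrak b^*$ and $\mathfrak b_1^*$.

Let $R_\epsilon$ be the set of matrices (4) that lie in $\mathcal O$. Over $\{\epsilon\tau>0\}$ the moment maps become
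$$\mu=\mathrm{id}\times r:\ B_1\times R_\epsilon\to B_1\times\mathbb R,\qquad \mu_1=\mathrm{pr}_1:\ B_1\times R_\epsilon\to B_1.\tag{5}$$

**Computation of $R_\epsilon$.** The characteristic polynomial of (4) is
$$(t+r)\bigl((t-r/2)^2-\epsilon y\bigr)-\epsilon|v|^2 .$$
Like $\prod_i(t-\lambda_i)$, it has no $t^2$ term. So the two polynomials agree exactly when their coefficients of $t$ agree and their values at $t=-r$ agree. The first condition fixes $y$ as a polynomial in $r$. The second reads
$$|v|^2=\epsilon(r+\lambda_1)(r+\lambda_2)(r+\lambda_3).\tag{6}$$

Assume both conditions, and put $\delta=(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)$. The orthogonal projection onto the $\lambda_3$-eigenline is $\Pi=(\xi-\lambda_1)(\xi-\lambda_2)/\delta$, and
$$\langle\Pi u_1,u_1\rangle=\Pi_{31}=\epsilon(r+\lambda_3)/\delta .$$
This number is nonnegative if the eigenline is positive. It is negative if the eigenline is negative, because a nonzero null vector is never orthogonal to a negative vector.

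So $\xi\in\mathcal O$ if and only if $\epsilon\delta(r+\lambda_3)<0$. Given this inequality, (6) is solvable if and only if $\delta(r+\lambda_1)(r+\lambda_2)\le0$. Together the two inequalities say exactly that $r\in I_\epsilon$. Therefore
$$R_\epsilon\cong\{(r,v)\in I_\epsilon\times\mathbb C:\ (6)\text{ holds}\}.$$
This is a smooth surface of revolution over $I_\epsilon$, with a pole at each endpoint.

**Statement 1.** The map $r:R_\epsilon\to\mathbb R$ has image $I_\epsilon$, and each nonempty fibre is one $M$-orbit. Now apply (5).

**Statement 2.** By (5) the reduced space is $R_\epsilon$, which is empty, a sphere or a plane as stated. Its symplectic form is the restriction of that of $\mathcal O$. The flow $\exp(\theta W)$ acts by $v\mapsto e^{i\theta}v$ and has Hamiltonian $r$. Away from the poles the form is therefore $\pm\,dr\wedge d\arg v$, and the area is $2\pi\operatorname{length}(I_\epsilon)$.

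**Statement 3.** The map $r:R_\epsilon\to\mathbb R$ is proper by (6), so $\mu$ is weakly proper. By (5), $\mu_1$ is weakly proper if and only if both $R_\pm$ are compact, that is, if and only if $\lambda$ is not large.

Since $\tau=\langle\xi u_1,u_1\rangle$, the values of $\tau$ on $\mathcal O$ are the numbers
$$(\lambda_1-\lambda_3)|x_1|^2+(\lambda_2-\lambda_3)|x_2|^2,\qquad x\ne0,\ \langle x,x\rangle=0 .$$
If $\lambda$ is not large, they never vanish. Both images are then strongly regular, so both maps are proper.

If $\lambda$ is large, some $\xi\in\mathcal O$ has $\tau=0$. The fibre of $\mu$ through $\xi$ then contains $Z\cdot\xi$. This set is not relatively compact, because $\xi$ has compact stabilizer in $G$. So $\mu$ is not proper. ∎

## 6. Proof of the corollary

Assertions (i) and (ii) follow by comparing Theorems A and B. For (iii) we use the same meaning of quantization as [L1, §8].

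For $B_1$, the quantization of a compact reduced space is its area divided by $2\pi$. This is the length of $I_\epsilon$ by Theorem B, and so it equals the multiplicity of $T_\epsilon$ by Theorem A.

For $B$, an empty reduced space has quantization $0$. A one-point reduced space has quantization $1$ if the isotropy group acts by the same character on the $\mathrm{Spin}^c$ line bundles of the two orbits, and $0$ otherwise.

Let $r=m/3+\epsilon/2\in I_\epsilon$. The endpoints of $I_\epsilon$ lie in $\frac13\mathbb Z$, so $r$ is an interior point and $v\ne0$ in (6). The isotropy group is therefore the centre $\{m_\zeta:\zeta^3=1\}$ of $G$. It acts on the two bundles by the central characters of $\pi_\lambda$ and $T_{m,\epsilon}$, which are $\zeta^{-3\Lambda_2}=\zeta^{-3\lambda_2}$ and $\zeta^m$. These agree exactly when $m\equiv-3\lambda_2\pmod3$, which is the condition in Theorem A. ∎
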